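\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cD}{\mathcal{D}}
\newcommand{\fC}{\overrightarrow{C}}
\newcommand{\bC}{\overleftarrow{C}}

\begin{document}

\title{A localization of the Chv\'atal--Erd\H{o}s theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By the Chv\'atal--Erd\H{o}s theorem, a finite graph on at least three vertices is Hamiltonian when its connectivity is at least its independence number. We prove that only the independent sets inside balls of a fixed radius matter: there is an absolute constant $t_0$ such that, for every $k\ge2$, a finite $k$-connected graph is Hamiltonian whenever each of its balls of radius $t_0$ has independence number at most~$k$. The value of $k$ may also vary from place to place in the graph. This gives a positive answer, for every radius $r\ge t_0$, to the question of Asratian, Granholm and Khachatryan whether the Chv\'atal--Erd\H{o}s condition on all balls of radius $r$ forces a Hamilton cycle.

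The proof uses the recent solution of Chv\'atal's toughness conjecture, although our graphs can have toughness arbitrarily close to~$1$. The same method localizes degree sum theorems of Bondy (1980) and Yamashita (2008), and gives Hamiltonian curves in infinite locally finite graphs.
\end{abstract}

\section{Introduction}

Graphs in this paper are simple and locally finite, and our basic terminology follows~\cite{diestel}. We write $M_r(u)$ for the set of vertices within distance $r$ of a vertex~$u$. The subgraph $G_r(u)$ induced by this set is the \emph{ball} of radius $r$ around~$u$. As usual, $\kappa(G)$ is the connectivity and $\alpha(G)$ the independence number of~$G$. For non-adjacent vertices $x$ and $y$, let $\kappa(x,y)$ be the least number of other vertices whose deletion separates $x$ from $y$ in~$G$.

One of the basic criteria for Hamiltonicity is the following.

\begin{theorem}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{thm:CE}
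If $G$ is finite, $|V(G)|\ge3$ and $\alpha(G)\le\kappa(G)$, then $G$ has a Hamilton cycle.
\end{theorem}

For a fixed connectivity, Theorem~\ref{thm:CE} applies only to graphs of bounded diameter. The theorems of Dirac and Ore have a similar limitation, which Asratian and Khachatryan~\cite{AK} removed by replacing the order of the graph with the order of a ball of small radius. Asratian, Granholm and Khachatryan~\cite{AGK} developed this idea into a method and localized several further degree conditions. For Theorem~\ref{thm:CE} their method gave an equivalent formulation with balls of radius $\lfloor\sqrt{2|V(G)|-3}\rfloor$, and they asked what happens when the radius is fixed.

\begin{problem}[{\cite[Section 2]{AGK}}]\label{prob}
Let $r\ge1$, and let $G$ be a connected finite graph with $|V(G)|\ge3$ in which $\kappa(G_r(u))\ge\alpha(G_r(u))$ for all vertices~$u$. Must $G$ be Hamiltonian?
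\end{problem}

The case $r=1$ was raised by Saito~\cite{saito}, and Chen, Saito and Shan~\cite{CSS} found a $2$-factor in that case. The classical proof of Theorem~\ref{thm:CE} works under the stronger condition $\kappa(G_r(u))\ge\alpha(G_{r+1}(u))$; see~\cite[Section 7]{AGK} for a version for infinite graphs. That proof needs the larger radius because the successors, on a cycle, of the vertices of a ball may lie outside the ball.

A different kind of local criterion comes from toughness. Let $c(G)$ be the number of components of~$G$. A graph is \emph{$\tau$-tough} if $|X|\ge\tau\,c(G-X)$ whenever $c(G-X)\ge2$. The following conjecture of Chv\'atal~\cite{chvatal} was recently proved.

\begin{theorem}[\cite{tough}]\label{thm:tough}
There is a constant $\tau$ such that every finite $\tau$-tough graph on at least three vertices is Hamiltonian.
\end{theorem}

We fix such an integer $\tau\ge3$. By a double count, Theorem~\ref{thm:tough} gives a Hamilton cycle when $\kappa(G)\ge\tau\,\alpha(G_1(u))$ for all~$u$. Because of the factor $\tau$, this neither contains Theorem~\ref{thm:CE} nor answers Problem~\ref{prob}.

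Our main result localizes Theorem~\ref{thm:CE} with no loss in the inequality.

\begin{theorem}\label{thm:main}
There is an absolute constant $t_0$ with the following property. Let $G$ be a connected finite graph with $|V(G)|\ge3$, and suppose that
\[
\kappa(x,y)\ge\alpha\bigl(G_{t_0}(u)\bigr)
\]
whenever $x$ and $y$ are non-adjacent neighbors of a vertex~$u$. Then $G$ is Hamiltonian.
\end{theorem}

The connectivity here is measured in the whole graph, so the balls may have cut vertices. Since $\kappa(x,y)\ge\kappa(G)$, and $\kappa(x,y)\ge\kappa(G_r(u))$ for every $r\ge1$, we obtain the following.

\begin{corollary}\label{cor:main}
A connected finite graph $G$ with $|V(G)|\ge3$ is Hamiltonian under either of these conditions:
\begin{enumerate}
\item[(i)] $\kappa(G)\ge\alpha(G_{t_0}(u))$ for every vertex $u$;
\item[(ii)] for every vertex $u$ there is an $r\ge t_0$ with $\kappa(G_r(u))\ge\alpha(G_r(u))$.
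\end{enumerate}
\end{corollary}

Each part contains Theorem~\ref{thm:CE}, and part (ii) solves Problem~\ref{prob} for all $r\ge t_0$. Our proof gives $t_0<220000\,\tau^2$. It does not decide the finitely many smaller radii.

In Section~\ref{sec:general} we prove a general theorem which provides a cycle such that every component outside it lies in a ball of bounded radius. Once such a cycle is available, the classical extension arguments take place inside a single ball. In Section~\ref{sec:finite} we deduce Theorem~\ref{thm:main}, in a stronger form that also localizes theorems of Bondy~\cite{bondy} and Yamashita~\cite{yamashita}. Section~\ref{sec:infinite} treats infinite graphs.

\section{Definitions and preliminary results}

We often identify an induced subgraph with its vertex set. The degree of $v$ is $d(v)$, and $N(H)$ is the set of vertices outside $H$ that have a neighbor in~$H$. Put
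\[
\alpha_r(v)=\alpha\bigl(M_r(v)\bigr),\qquad
\beta_r(v)=\min_{z\in V(G)}\alpha\bigl(M_r(v)\setminus M_2(z)\bigr),
\]
where $\alpha(\emptyset)=0$. Then $\beta_r(v)\le\alpha_r(v)$, and both parameters are monotone under inclusion of balls.

Every cycle $C$ is given an orientation. The vertex after $v$ is $v^+$, the vertex before it is $v^-$, and $X^+=\{x^+:x\in X\}$. The forward and backward paths on $C$ from $v$ to $w$ are $v\fC w$ and $v\bC w$. A cycle is \emph{maximal} if its vertex set is not properly contained in the vertex set of another cycle. The first lemma is the standard argument from~\cite{CE,bondy}, with attention to where the counted vertices lie.

\begin{lemma}\label{lem:maximal}
Let $C$ be a maximal cycle of a finite graph $G$, let $H$ be a component of $G-V(C)$, and let $h\in H$. Then $N(H)\cap N(H)^+=\emptyset$, the set $I=N(H)^+\cup\{h\}$ is independent, and
\[
d(v)+d(w)<|M_2(v)\cup M_2(w)|\quad\text{for all distinct }v,w\in I.
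\]
\end{lemma}

\begin{proof}
For distinct $x,y\in N(H)$ let $xQy$ be a path with non-empty interior in~$H$. If $y=x^+$, we can insert $Q$ into~$C$. If $x^+y^+$ is an edge, then $xQy\bC x^+y^+\fC x$ is a cycle. Both contradict maximality, which proves the first two assertions. For the third it suffices to find an injection $\varphi:N(v)\to M_2(v)\setminus N(w)$ whose image misses $v$ or~$w$.

If $v=h$, put $\varphi(p)=p$ for $p\in H$ and $\varphi(p)=p^+$ for $p\in V(C)$. The image avoids $N(w)$ and~$h$.

Now let $v=x^+$ and $w=y^+$. Let $\varphi(x)$ be a neighbor of $x$ in~$H$. For the other $p\in N(v)$, put $\varphi(p)=p$ if $p\notin V(C)$, put $\varphi(p)=p^-$ if $p$ is on $x^+\fC y$, and put $\varphi(p)=p^+$ if $p$ is on $y^+\fC x^-$. This map is injective and misses~$w$. If $\varphi(p)\in N(w)$, then in the three cases we get the cycles
\[
xQy\bC x^+p\,y^+\fC x,\quad
xQy\bC p\,x^+\fC p^-y^+\fC x,\quad
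xQy\bC x^+p\bC y^+p^+\fC x,
\]
respectively, each contradicting maximality.
\end{proof}

Suppose that an independent set of vertices of a finite graph is designated as the set of \emph{terminals}. The \emph{element-connectivity} of two terminals is the least number of non-terminals whose deletion separates them. We use the following extension of a theorem of Hind and Oellermann.

\begin{lemma}[Chekuri and Korula~{\cite[Reduction Lemma]{CK}}]\label{lem:reduction}
For every edge between two non-terminals, either its deletion preserves the element-connectivity of all pairs of terminals, or its contraction does.
\end{lemma}

The next lemma is a variant of a theorem of Aharoni and Berger~\cite{AB} on bases of a matroid in a simplicial complex. We prove it by the method of Haxell~\cite{haxell}.

\begin{lemma}\label{lem:matroid}
Let each element $e$ of a finite matroid of rank $R$ be assigned a set $s(e)$ with $1\le|s(e)|\le3$. Suppose that for every independent set $J$ with $|J|<R$, and every set $Y$ with $|Y|\le6(R-|J|)$, some element $e$ outside the span of $J$ satisfies $s(e)\cap Y=\emptyset$. Then there is a base whose elements have pairwise disjoint sets.
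\end{lemma}

\begin{proof}
A \emph{packing} is an independent set whose elements have pairwise disjoint sets. Suppose that no packing is a base. Given a largest packing $I$ and elements $e_1,\dots,e_j$, where $j\ge0$, let $E_i=\{f\in I:s(f)\cap s(e_i)\ne\emptyset\}$ and $U_i=E_1\cup\dots\cup E_{i-1}$. Call the sequence a \emph{chain} for $I$ if $E_1,\dots,E_{j-1}$ are non-empty and, for each $i\le j$,
\begin{enumerate}
\item[(a)] $s(e_i)$ is disjoint from $s(f)$ for all $f\in U_i\cup\{e_1,\dots,e_{i-1}\}$;
\item[(b)] $e_i$ is not in the span of $I\setminus U_i$.
\end{enumerate}
By (a) the sets $E_i$ are disjoint, so $j\le|I|+1$. Choose $I$ and a chain for which $(|E_1|,\dots,|E_j|,\infty)$ is lexicographically least.

Suppose that $j=0$ or $E_j\ne\emptyset$. Put $J=I\setminus U_{j+1}$, and let $Y$ be the union of the sets assigned to the elements of $U_{j+1}\cup\{e_1,\dots,e_j\}$. Then $|Y|\le6|U_{j+1}|\le6(R-|J|)$. By hypothesis the chain can be extended, contrary to its choice.

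Thus $j\ge1$ and $E_j=\emptyset$. Since $I$ is a largest packing, $I+e_j$ contains a circuit, and by (b) this circuit meets~$U_j$. Let $i$ be least such that the circuit contains an element $f\in E_i$. Then $I'=I+e_j-f$ is a largest packing. For $h\le i$ the circuit avoids $U_h$, so $I\setminus U_h$ and $I'\setminus U_h$ have the same span. Also, $s(e_j)$ is disjoint from $s(e_1),\dots,s(e_i)$. Hence $e_1,\dots,e_i$ is a chain for $I'$, with sets $E_1,\dots,E_{i-1},E_i-f$. This again contradicts our choice.
\end{proof}

The following construction lets us treat finite and infinite graphs together.

\begin{definition}
Let $G$ be connected. A finite set $B\subseteq V(G)$ is \emph{full} if $G-B$ has no finite component. For each component $A$ of $G-B$ choose a finite set $K_A$ with
\[
A\cap N(B)\subseteq K_A\subseteq A,\qquad |K_A|\ge\tau\bigl(|B|+c(G-B)\bigr).
\]
The finite graph $G^B$ is obtained from the subgraph induced by $B\cup\bigcup_AK_A$ by joining each vertex of $K_A$ to all other vertices of $K_A\cup N(A)$.
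\end{definition}

If $G$ is finite, then $B=V(G)$ and $G^B=G$. In general, a vertex $v$ with $M_1(v)\subseteq B$ has the same neighbors in $G^B$ as in~$G$. Distances and balls always refer to~$G$.

\section{A general localization theorem}\label{sec:general}

Define
\[
\sigma=4\tau,\qquad \rho=240\sigma+2,\qquad L=2\sigma(2\rho+5),\qquad t_0=14L.
\]

\begin{theorem}\label{thm:general}
Let $G$ be a connected graph with $\kappa(x,y)\ge\beta_{t_0}(u)$ for every induced path $xuy$. Let $B$ be a full set such that $G^B$ contains a cycle. Then $G^B$ has a maximal cycle $C$ with the following property: if $h\notin V(C)$ and $M_{2L}(h)\subseteq B$, then the component of $G^B-V(C)$ containing $h$ lies in $M_L(h)$.
\end{theorem}

The plan is as follows. Every connected subgraph that is not contained in a small ball has a vertex near which the connectivity far exceeds the independence number. Such a vertex has many neighbors in certain tough subgraphs of~$G$. We join these subgraphs by disjoint paths so that the result is tough when each path is regarded as an edge. Theorem~\ref{thm:tough} then gives a cycle through all of them, and a maximal extension of it is the required cycle.

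Throughout this section $G$ and $B$ are as in the theorem. We write $k(v)=\beta_{7L}(v)$, and call a vertex $w$ \emph{loose} if
\[
k(w)\ge2\sigma\,\alpha_\rho(w).
\]

\begin{lemma}\label{lem:sep}
If $X$ separates two vertices of $M_{7L}(v)\setminus X$, then $|X|\ge k(v)$.
\end{lemma}

\begin{proof}
Call the two vertices $a$ and~$b$. We may assume that $X$ is finite and is a minimal set separating them. An $(a,b)$-path in $G_{7L}(v)$ contains a vertex $u\in X$. By minimality, $u$ has neighbors $x$ and $y$ in the components of $G-X$ containing $a$ and $b$, respectively. Hence $|X|\ge\kappa(x,y)\ge\beta_{14L}(u)\ge\beta_{7L}(v)$.
\end{proof}

\begin{lemma}\label{lem:loose}
If a connected subgraph of $G$ contains $v$ and a vertex at distance at least $L$ from $v$, then it contains a loose vertex of $M_L(v)$.
\end{lemma}

\begin{proof}
For $i=0,\dots,2\sigma$ the subgraph has a vertex $w_i$ at distance $i(2\rho+5)$ from~$v$. The sets $M_\rho(w_i)$ are at mutual distance at least~$5$. So there are no edges between them, and a set $M_2(z)$ meets at most one of them. Let $w$ be a vertex $w_i$ with $\alpha_\rho(w_i)$ least. All these sets lie in $M_{7L}(w)$, and therefore $k(w)\ge2\sigma\alpha_\rho(w)$.
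\end{proof}

If $G$ has no loose vertex, then its diameter is less than $L$, and any maximal cycle satisfies Theorem~\ref{thm:general}. We assume from now on that there is a loose vertex.

Using a device familiar from matching theory, we choose $S\subseteq B$ so that
\[
\sigma\,c(G-S)-|S|
\]
is as large as possible. Comparing $S$ with $S\cup X$ gives
\begin{equation}\label{eq:tough}
c(G-S-X)\le c(G-S)+|X|/\sigma\quad\text{for all }X\subseteq B\setminus S.
\end{equation}
The set $S\cap M_r(v)$ has neighbors in at most $\alpha_{r+1}(v)$ components of $G-S$, and the other components are unaffected if this set is removed from~$S$. Comparing $S$ with $S\setminus M_r(v)$ therefore gives
\begin{equation}\label{eq:sparse}
|S\cap M_r(v)|\le\sigma\,\alpha_{r+1}(v)\quad\text{for all }v\text{ and }r.
\end{equation}

A \emph{piece} is a component of $G-S$ that meets $M_1(w)$ for some loose vertex~$w$. Let $\cD$ be the set of pieces, which is finite, and let $P$ be their union. By Lemma~\ref{lem:loose} every infinite component of $G-S$ is a piece, so $V(G)\setminus P\subseteq B$.

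\begin{lemma}\label{lem:piece}
If $w$ is loose, then each $v\in M_1(w)$ has at least $k(w)/2$ neighbors outside~$S$. Moreover, every piece contains two vertices at distance at least $\rho-2$.
\end{lemma}

\begin{proof}
Since $\alpha_{7L}(w)\ge k(w)>\alpha_\rho(w)$, there is a vertex $b$ at distance $\rho+1$ from~$w$. The set $N(v)$ separates $v$ from $b$, so $d(v)\ge k(w)$ by Lemma~\ref{lem:sep}. By~\eqref{eq:sparse}, at most $\sigma\alpha_3(w)\le k(w)/2$ neighbors of $v$ are in~$S$.

Let $D$ be a piece, and choose a loose $w$ and a vertex $v\in D\cap M_1(w)$. If $D\subseteq M_{\rho-2}(w)$, then $N(D)\subseteq S\cap M_{\rho-1}(w)$. This set separates $v$ from $b$ and has at most $\sigma\alpha_\rho(w)<k(w)$ vertices, contrary to Lemma~\ref{lem:sep}. So $D$ has a vertex at distance at least $\rho-2$ from~$v$.
\end{proof}

The neighbors of a loose vertex outside $S$ all lie in pieces. Hence
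\begin{equation}\label{eq:many}
|N(w)\cap P|\ge\sigma\,\alpha_\rho(w)\quad\text{for every loose vertex }w.
\end{equation}
Let $\cD(v)$ be the set of pieces that meet $M_{2L}(v)$. We show that these pieces are highly connected to each other, compared with their number.

\begin{lemma}\label{lem:link}
If $D,D'\in\cD(v)$ are distinct and $X\subseteq V(G)$ meets every path from $D$ to $D'$, then $|X|\ge12\sigma|\cD(v)|$.
\end{lemma}

\begin{proof}
Put $n=|\cD(v)|$, and choose $p_E\in E\cap M_{2L}(v)$ for each $E\in\cD(v)$. By Lemma~\ref{lem:piece}, $E$ has a vertex at distance at least $(\rho-2)/2=120\sigma$ from~$p_E$. So we can select $24\sigma+1$ vertices of $E$, at distances $0,5,10,\dots,120\sigma$ from~$p_E$. There are no edges between distinct pieces, so all the selected vertices form an independent subset of $M_{3L}(v)$. A set $M_2(z)$ contains at most one selected vertex from each piece. Thus
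\begin{equation}\label{eq:count}
\beta_{3L}(v)\ge24\sigma n.
\end{equation}

Each $E\in\cD(v)$ has a vertex $v_E\in M_L(p_E)$ that lies in $M_1(w)$ for some loose~$w$. Indeed, this follows from the definition of a piece if $E\subseteq M_L(p_E)$, and from Lemma~\ref{lem:loose} otherwise. The distance from $v$ to $w$ is at most $3L+1$, so $k(w)\ge\beta_{3L}(v)$. By Lemma~\ref{lem:piece} and~\eqref{eq:count}, $v_E$ has at least $12\sigma n$ neighbors outside~$S$. All of them are in $E\cap M_{3L+1}(v)$.

If $|X|<12\sigma n$, then $X$ misses a vertex of $D$ and a vertex of $D'$ in $M_{3L+1}(v)$, and separates them. Lemma~\ref{lem:sep} then gives $|X|\ge k(v)\ge24\sigma n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trees}
There is a family of pairwise disjoint paths in $G^B$, each with its ends in two different pieces and with no inner vertex in $P$, such that the paths, regarded as edges between pieces, form $\sigma$ edge-disjoint spanning trees on~$\cD$.
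\end{lemma}

\begin{proof}
We may assume that $|\cD|\ge2$. Let $S_0$ be the set of loose vertices in $S$; all other loose vertices are in~$P$. Consider the bipartite graph formed by the edges between $S_0$ and~$P$. Each $s\in S_0$ has degree at least $\sigma\alpha_\rho(s)$ in it, by~\eqref{eq:many}. Each neighbor of $s$ has degree at most $|S\cap M_2(s)|\le\sigma\alpha_3(s)$, by~\eqref{eq:sparse}. So if every $s\in S_0$ divides one unit equally among its neighbors in $P$, no vertex receives more than one unit. By Hall's theorem, $S_0$ can be matched into~$P$.

Take the subgraph of $G$ induced by $V(G^B)$ and contract the edges of this matching. The contracted vertices and the remaining vertices of $P$ in this graph are called \emph{ports}. Each port contains exactly one vertex of $P$, and \emph{belongs} to the piece of that vertex. For each piece add a new terminal, adjacent to all ports belonging to that piece. Denote the resulting graph by~$F$.

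A set of non-terminals that separates the terminals of $D$ and $D'$ in $F$ expands to a set $X\subseteq V(G)$ at most twice as large, and $X$ meets every path from $D$ to~$D'$. To see the latter, note that a path avoiding $X$ would give a walk between the two terminals: each stretch of the path outside $V(G^B)$ lies, together with its neighbors on the path, in one piece, and can be replaced by the terminal of that piece. Thus $F$ is connected, and by Lemma~\ref{lem:link}, for every $v\in V(G)$,
\begin{equation}\label{eq:element}
\begin{gathered}
\text{the terminals of any two pieces in $\cD(v)$}\\
\text{have element-connectivity at least $6\sigma|\cD(v)|$.}
\end{gathered}
\end{equation}

The vertices of $F$ other than ports and terminals form the set $Z=V(G)\setminus(P\cup S_0)$. Apply Lemma~\ref{lem:reduction} repeatedly to delete or contract all edges within $Z$, and call the resulting graph~$F'$. In $F'$ the terminals lie in one component and satisfy~\eqref{eq:element}. We call the vertices arising from $Z$ \emph{connectors}. They are adjacent only to ports, and they correspond to disjoint connected subsets of~$Z$. Since $Z$ has no loose vertex, Lemma~\ref{lem:loose} shows that any two vertices of $G$ in the same connector are at distance less than~$L$.

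A \emph{link} is a path $pp'$ or $pzp'$ in $F'$, where $p$ and $p'$ are ports belonging to different pieces and $z$ is a connector.

\begin{claim}\label{claim}
Let $\cD$ be partitioned into $m\ge2$ classes. If a set $Y$ of non-terminals meets every link between pieces of different classes, then $|Y|\ge6\sigma m$.
\end{claim}

On a path in $F'-Y$, two successive ports are adjacent, or have a single connector or terminal between them. So they belong to pieces of the same class. Hence no component of $F'-Y$ contains terminals from two classes. Replace $Y$ by a minimal subset with this last property, and let $\mathcal Q$ be the set of components of $F'-Y$ that contain terminals. Then $|\mathcal Q|\ge m$. For $y\in Y$ let $n(y)$ be the number of members of $\mathcal Q$ adjacent to~$y$. By minimality, $n(y)\ge2$.

Fix $y\in Y$ and a vertex $v$ of $G$ in~$y$. Let $Q\in\mathcal Q$ be adjacent to~$y$. Then $Q$ contains a terminal adjacent to $y$, or a port adjacent to $y$, or a port joined to $y$ through one connector. If $Q$ contains a port, it also contains the terminal of that port. In each case $Q$ contains the terminal of a piece that meets $M_{L+3}(v)$, and this piece is in $\cD(v)$. It follows that $n(y)\le|\cD(v)|$. Since $n(y)\ge2$, it also follows that $N_{F'}(Q)\subseteq Y$ separates the terminals of two pieces in $\cD(v)$. By~\eqref{eq:element},
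\[
|N_{F'}(Q)|\ge6\sigma\,n(y)\quad\text{whenever $Q\in\mathcal Q$ and $y\in N_{F'}(Q)$}.
\]
Every $Q\in\mathcal Q$ has a neighbor in $Y$, and so
\[
m\le\sum_{Q\in\mathcal Q}\ \sum_{y\in N_{F'}(Q)}\frac1{|N_{F'}(Q)|}
\le\sum_{y\in Y}\frac{n(y)}{6\sigma\,n(y)}=\frac{|Y|}{6\sigma}.
\]
This proves the claim.

\medskip
Regard the links as the edges of a multigraph on~$\cD$. It is connected, by Claim~\ref{claim} with $Y=\emptyset$. Take the direct sum of $\sigma$ copies of its cycle matroid. This has rank $R=\sigma(|\cD|-1)$. Assign to each element the vertex set of its link in~$F'$.

An independent set $J$ with $|J|<R$ consists of $\sigma$ spanning forests on $\cD$, one of which has $m\ge1+(R-|J|)/\sigma$ components. By Claim~\ref{claim}, a set of at most $6(R-|J|)<6\sigma m$ vertices misses some link between two of these components. The corresponding copy of that link is outside the span of~$J$. So Lemma~\ref{lem:matroid} gives $\sigma$ spanning trees all of whose links are pairwise disjoint.

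Finally, undo the contractions. Each chosen link yields a path between the two vertices of $P$ in its ports, and these paths are as required.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:general}}]
Let $G'$ be the subgraph of $G^B$ induced by $P\cap V(G^B)$. Obtain $G''$ from $G'$ by adding an edge between the ends of each path from Lemma~\ref{lem:trees}. The added edges form a matching. We show that $G''$ is $\tau$-tough.

Let $X\subseteq V(G'')$ satisfy $c(G''-X)\ge2$. If $X$ contains one of the cliques $K_A$, then
\[
|X|\ge\tau\bigl(|B|+c(G-B)\bigr)\ge\tau\,c(G''-X).
\]
Otherwise each $K_A\setminus X$ is a non-empty clique joined to all of $N(A)$ in~$G^B$. So $G'-X$ has the same number of components as $G[P]-(X\cap B)$, and by~\eqref{eq:tough} this number is at most $|\cD|+|X|/\sigma$. At most $|X|$ added edges meet $X$, so one of the $\sigma$ trees has at least $|\cD|-1-|X|/\sigma$ edges that avoid~$X$. These edges form a forest on $\cD$, so adding them one at a time lowers the number of components at every step. Therefore
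\[
c(G''-X)\le1+\frac{2|X|}{\sigma}=1+\frac{|X|}{2\tau},
\]
and $|X|\ge2\tau\bigl(c(G''-X)-1\bigr)\ge\tau\,c(G''-X)$.

The graph $G''$ has at least three vertices, by~\eqref{eq:many} if $G$ is finite and by the size of $K_A$ otherwise. By Theorem~\ref{thm:tough} it has a Hamilton cycle. Replacing the added edges on this cycle by their paths, we get a cycle of $G^B$ through all of $P\cap V(G^B)$. Let $C$ be a maximal cycle of $G^B$ containing this set.

The cycle $C$ contains every loose vertex $w$ with $M_2(w)\subseteq B$. Indeed, $w$ has at least $\sigma\alpha_\rho(w)>\alpha_2(w)$ neighbors on $C$, by~\eqref{eq:many}. If $w$ were not on $C$, their successors would form an independent subset of $M_2(w)$, by Lemma~\ref{lem:maximal}.

Now let $h\notin V(C)$ and $M_{2L}(h)\subseteq B$. Suppose that the component of $G^B-V(C)$ containing $h$ does not lie in $M_L(h)$. Follow a path in this component from $h$ until it first reaches distance $L$ from~$h$. This is a path of $G$, so by Lemma~\ref{lem:loose} it contains a loose vertex $w\in M_L(h)$. But $M_2(w)\subseteq B$, so $w$ is on $C$, a contradiction.
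\end{proof}

\section{Localization of the theorems of Chv\'atal--Erd\H{o}s, Bondy and Yamashita}\label{sec:finite}

Bondy~\cite{bondy} proved that a $k$-connected graph of order $n\ge3$ is Hamiltonian if every independent set of $k+1$ vertices has degree sum greater than $(k+1)(n-1)/2$. This contains both Ore's theorem and Theorem~\ref{thm:CE}. It was strengthened as follows.

\begin{theorem}[Yamashita~\cite{yamashita}]\label{thm:yamashita}
Let $G$ be a $k$-connected graph of order $n$, where $k\ge2$. If every independent set of $k+1$ vertices contains two vertices with degree sum at least $n$, then $G$ is Hamiltonian.
\end{theorem}

We prove the following local generalization. Theorem~\ref{thm:main} is the special case in which $t=t_0$ and there are no independent sets of the stated size.

\begin{theorem}\label{thm:local}
Let $t\ge t_0$, and let $G$ be a connected finite graph with $|V(G)|\ge3$. Then $G$ is Hamiltonian if it satisfies the following condition:
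\begin{enumerate}
\item[$(*)$] for every induced path $xuy$, each independent set of $\kappa(x,y)+1$ vertices of $G_t(u)$ contains two vertices $v,w$ with $d(v)+d(w)\ge|M_{t+1}(u)|$.
\end{enumerate}
\end{theorem}

We state the main step so that it also applies to infinite graphs.

\begin{lemma}\label{lem:cover}
Let $G$ be a connected graph with at least three vertices that satisfies $(*)$ for some $t\ge t_0$, and let $B$ be a full set. Then $G^B$ has a cycle containing every vertex $h$ with $M_{2L}(h)\subseteq B$.
\end{lemma}

\begin{proof}
We first check the hypotheses of Theorem~\ref{thm:general}. Let $xuy$ be an induced path, and call $v\in M_t(u)$ \emph{heavy} if $2d(v)\ge|M_{t+1}(u)|$. If $v$ and $w$ are heavy, then $M_1(v)$ and $M_1(w)$ each contain more than half of $M_{t+1}(u)$, and so they intersect. Hence some set $M_2(z)$ contains all heavy vertices. By $(*)$, the set $M_t(u)\setminus M_2(z)$ has no independent subset of $\kappa(x,y)+1$ vertices. Thus $\beta_{t_0}(u)\le\beta_t(u)\le\kappa(x,y)$.

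In a tree, an induced path $xuy$ has $\kappa(x,y)=1$ and $d(x)+d(y)<|M_2(u)|$, which violates~$(*)$. So $G^B$ contains a cycle when $G$ is finite. When $G$ is infinite, each $K_A$ contains one.

Let $C$ be the cycle given by Theorem~\ref{thm:general}. Suppose that $h\notin V(C)$ and $M_{2L}(h)\subseteq B$, and let $H\subseteq M_L(h)$ be the component of $G^B-V(C)$ containing~$h$. The vertices of $M_{2L-1}(h)$ have the same neighbors in $G$ and in $G^B$, so the neighborhoods and degrees below are the same in both graphs.

Choose $u\in N(H)$ and a neighbor $x\in H$ of $u$, and put $I=N(H)^+\cup\{x\}$. By Lemma~\ref{lem:maximal}, the set $I$ is independent, the path $xuu^+$ is induced, and $N(H)$ separates $x$ from $u^+$ in~$G$. Hence $|I|\ge\kappa(x,u^+)+1$. Moreover $I\subseteq M_{2L+3}(u)\subseteq M_t(u)$, and for distinct $v,w\in I$ the same lemma gives
\[
d(v)+d(w)<|M_{2L+5}(u)|\le|M_{t+1}(u)|.
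\]
This contradicts~$(*)$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorems~\ref{thm:local} and~\ref{thm:main}}]
Apply Lemma~\ref{lem:cover} with $B=V(G)$.
\end{proof}

\begin{remark}
The graphs $K_{k,k+1}$ show that the inequality in Theorem~\ref{thm:main} cannot be weakened by one, whatever the radius. The radius in that theorem cannot be lowered to $1$, since there are non-Hamiltonian $2$-connected claw-free graphs.
\end{remark}

\begin{remark}
Here is a family covered by Corollary~\ref{cor:main}(i) but by none of the earlier criteria stated in the introduction. Let $t=t_0$, $m\ge t+2$ and $k=m+t$, and let $n$ be large. Take an independent set $V_0$ of size $m$ and cliques $V_1,\dots,V_n$ of size $k$, with all edges between $V_{i-1}$ and $V_i$ for each~$i$. Join two copies of this graph by $k$ edges whose ends, in each copy, are at distance more than $2t$ from one another and from~$V_0$.

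The resulting graph is $k$-connected. A ball of radius $t$ has independence number at most $m+t$ if it lies in one copy, and at most $2t+2$ otherwise. So Corollary~\ref{cor:main}(i) applies. However, the independence number of the graph grows linearly with $n$, and its toughness is at most $k/(m+1)$, which tends to $1$ as $m$ grows. The condition $\kappa(G_r(u))\ge\alpha(G_{r+1}(u))$ fails at the ends of the joining edges when $r\le t$, and at the vertices of $V_{t+1}$ when $r>t$.
\end{remark}

\section{Extension to infinite locally finite graphs}\label{sec:infinite}

Let $|G|$ be the Freudenthal compactification of a connected infinite graph $G$, obtained by adding its ends as points~\cite[Chapter 8]{diestel}. Following K\"undgen, Li and Thomassen~\cite{KLT}, a \emph{Hamiltonian curve} is a closed curve in $|G|$ that passes through each vertex exactly once. They showed that such a curve exists precisely when every finite set of vertices lies on a cycle. All our conditions remain sufficient in this setting.

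\begin{theorem}\label{thm:infinite}
A connected, infinite, locally finite graph that satisfies $(*)$ for some $t\ge t_0$ has a Hamiltonian curve. In particular, this holds under the condition of Theorem~\ref{thm:main}, and under either condition of Corollary~\ref{cor:main}.
\end{theorem}

\begin{proof}
Fix a vertex~$o$. Let $B_n$ be the union of $M_{n+2L}(o)$ and the finite components of $G-M_{n+2L}(o)$. This set is full, so by Lemma~\ref{lem:cover} the graph $G^{B_n}$ has a cycle $C_n$ containing $M_n(o)$. Order its vertices along the cycle, starting with~$o$.

By local finiteness and a diagonal argument, we may pass to a subsequence in which the successor and predecessor of each vertex, and the order of each pair of vertices, are eventually constant. In the limit we obtain a linear order $<$ on $V(G)$, and neighbors $v^+$ and $v^-$ in $G$ of each vertex~$v$. The order begins with $o$ and ends with $o^-$, and $v^+$ immediately follows $v$ when $v\ne o^-$.

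Choose positive weights $\mu(v)$ with sum $1$, and let
\[
I_v=\Bigl[\,\sum_{w<v}\mu(w),\ \sum_{w\le v}\mu(w)\Bigr].
\]
These intervals have total length $1$, so their union is dense in $[0,1]$. Two of them meet only at a common endpoint, and this happens exactly when they are consecutive. Let $f$ map $I_v$ linearly onto the edge from $v$ to~$v^+$. Then $f(0)=f(1)=o$, and every other vertex has exactly one preimage. Each point of an interval $I_v$ has a neighborhood covered by at most two of the intervals, and $f$ is continuous there.

It remains to define $f$ at a point $s$ lying in no~$I_v$. For a finite set $X\subseteq V(G)$ containing $o$, delete from $[0,1]$ all intervals $I_v$ with $v\in X$ or $v^+\in X$. The component $J_s(X)$ of the remainder that contains $s$ is an open interval. Suppose that $v<w$ and that both $I_v$ and $I_w$ meet $J_s(X)$. Then no $x\in X$ satisfies $v\le x\le w$, so for large $n$ the segment of $C_n$ from $v$ to $w$ avoids~$X$. Once $X\subseteq B_n$, each edge of this segment that is not in $G$ can be replaced by a path through a component of $G-B_n$. Hence $v$ and $w$ are in the same component of $G-X$.

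So all the edges $vv^+$ for which $I_v$ meets $J_s(X)$ lie in one component $D_s(X)$ of $G-X$. If $X\subseteq X'$, then $D_s(X')\subseteq D_s(X)$. Since $G$ is locally finite, there is a unique end whose rays have tails in every $D_s(X)$. Let $f(s)$ be this end. If $s'\in J_s(X)$ lies in no $I_v$, then $D_{s'}(X)=D_s(X)$. Thus $f$ maps $J_s(X)$ into $D_s(X)$ together with its ends, and so $f$ is continuous at~$s$. Identifying $0$ and $1$, we obtain a Hamiltonian curve.
\end{proof}

A Hamiltonian curve may pass through an end more than once, while a Hamilton circle may not. We expect the stronger conclusion to hold.

\begin{conjecture}
There is a constant $t$ such that a connected, infinite, locally finite graph has a Hamilton circle whenever $\kappa(x,y)\ge\alpha(G_t(u))$ for all induced paths~$xuy$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger, The intersection of a matroid and a simplicial complex, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

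\bibitem{AGK} A.~S.~Asratian, J.~B.~Granholm and N.~K.~Khachatryan, A localization method in Hamiltonian graph theory, arXiv:1810.10430.

\bibitem{AK} A.~S.~Asratian (Hasratian) and N.~K.~Khachatryan, Some localization theorems on Hamiltonian circuits, \emph{J. Combin. Theory Ser. B} 49 (1990), 287--294.

\bibitem{bondy} J.~A.~Bondy, Longest paths and cycles in graphs of high degree, Research Report CORR 80-16, University of Waterloo, 1980.

\bibitem{CK} C.~Chekuri and N.~Korula, A graph reduction step preserving element-connectivity and applications, arXiv:0902.2795.

\bibitem{CSS} G.~Chen, A.~Saito and S.~Shan, The existence of a 2-factor in a graph satisfying the local Chv\'atal--Erd\H{o}s condition, \emph{SIAM J. Discrete Math.} 27 (2013), 1788--1799.

\bibitem{chvatal} V.~Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

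\bibitem{diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{haxell} P.~E.~Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{KLT} A.~K\"undgen, B.~Li and C.~Thomassen, Cycles through all finite vertex sets in infinite graphs, \emph{European J. Combin.} 65 (2017), 259--275.

\bibitem{saito} A.~Saito, Chv\'atal--Erd\H{o}s theorem: old theorem with new aspects, in \emph{Computational Geometry and Graph Theory}, Lecture Notes in Comput. Sci. 4535, Springer, 2008, 191--200.

\bibitem{yamashita} T.~Yamashita, On degree sum conditions for long cycles and cycles through specified vertices, \emph{Discrete Math.} 308 (2008), 6584--6587.

\bibitem{tough} A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466 (2026).

\end{thebibliography}

\end{document}
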